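\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\abb}{{\alpha\bar\beta}}
\DeclareMathOperator{\sn}{sn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Complex Hessian comparison]{An elementary proof of the complex Hessian comparison on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tam and Yu which bounds the complex Hessian of the distance $r$ from a closed complex submanifold of a K\"ahler manifold in terms of a lower bound for the holomorphic bisectional curvature. The main step is the second derivative test, applied to the inequality $Yr\le\|Y\|$ for a real holomorphic vector field $Y$. The proof needs no Riccati equation, second variation formula, index lemma or second fundamental form. We also treat the equality case.
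\end{abstract}

\maketitle

\section{Introduction}

This note concerns the complex Hessian of distance functions on a K\"ahler manifold whose holomorphic bisectional curvature is at least a constant $K$. For the distance from a point, Li and Wang \cite{LW} found the sharp bound for the Laplacian, and also for the complex Hessian when $K=0$. Cao and Ni \cite{CN} obtained the latter bound from the heat equation. The general result is due to Tam and Yu \cite[Theorem 2.1]{TY}:

\medskip
{\it Let $S$ be a closed complex submanifold of a complete K\"ahler manifold with holomorphic bisectional curvature at least $K$. Away from $S$ and its cut locus, the complex Hessian of the distance from $S$ is at most the corresponding form for a totally geodesic complex submanifold of the same dimension in the space form of holomorphic sectional curvature $2K$.}
\medskip

The precise statement is Theorem \ref{main}. Our purpose is to give a simpler proof of it.

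Two methods have been used for such estimates. Tam and Yu derive a matrix Riccati inequality by commuting covariant derivatives. They extract part of the $(2,0)$ Hessian and rescale the matrix to obtain the sharp constant, find the initial condition by an expansion in Fermi coordinates, and then apply the comparison theorem of Eschenburg and Heintze \cite{EH}. The other method is the index form. With it, Ni and Zheng \cite{NZ} estimated diagonal blocks and partial traces of the complex Hessian under weaker curvature assumptions. Fan, Xiong and Yang \cite[Theorem 2.1]{FXY} bounded the complex Hessian of the distance from a point, in any direction, by a complex index form. This method can be adapted to give the whole theorem. It rests on the formula for the Hessian in terms of Jacobi fields and on the index lemma, or else on the second variation formula. The results for two real fields $v$ and $Jv$ are then combined by the Bianchi identity.

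Our proof uses none of these tools. Since $\|\nabla r\|=1$, the function $\|Y\|-Yr$ is nonnegative for every real vector field $Y$, and it vanishes where $Y=\nabla r$. We take $Y=Z+\bar Z$ with $Z$ affine in holomorphic normal coordinates. Then $Y$ commutes with $\p\bar\p$, and the second derivative test gives the sharp differential inequality directly (Lemma \ref{evolution}). The $(2,0)$ Hessian and the quadratic Riccati term never appear. The initial condition is read off in a holomorphic chart in which $S$ is linear (Lemma \ref{initial}). One scalar integration then proves the theorem for every sign of $K$ and every dimension of $S$.

The closest earlier statement is that of \cite{FXY}, which is the integral of our Lemma \ref{evolution} when $S$ is a point. The fields to which we apply the lemma are the usual model fields, as in \cite{NZ,FXY}. Thus the simplification lies in the proofs of the two lemmas, whose ingredients are classical. The function $\|Y\|-Yr$ is the Weierstrass excess function for arc length, and the formula for $\p\bar\p\|Z\|^2$ is Bochner's. Lemma \ref{evolution} may be viewed as a pointwise form of the variational estimates for Levi forms of distance functions in \cite{Su,GW}. Lemma \ref{initial} takes the place of Frankel's cancellation of boundary terms on a complex submanifold \cite{Fr}.

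Section 2 contains the complete proof of the comparison, and Section 3 treats the equality case \cite[Theorem 2.2]{TY}. Each of the two statements in the arXiv version of \cite{TY} needs a small correction; see Remarks \ref{sign} and \ref{radius}.

\section{Complex Hessian comparison}

Let $(M^n,J,g)$ be a complete connected K\"ahler manifold. We write $\la\cdot,\cdot\ra$ for the complex bilinear extension of $g$, and $\|X\|^2=\la X,\bar X\ra$. Subscripts on functions denote ordinary partial derivatives in holomorphic coordinates. For a $(1,0)$-vector $X$, the complex Hessian $f_{X\bar X}=f_{\abb}X^\alpha\overline{X^\beta}$ is the same in every holomorphic chart. Each point is the origin of holomorphic normal coordinates, in which
\begin{equation}\label{normal}
g_{\abb}=\delta_{\alpha\beta},\qquad dg_{\abb}=0,\qquad
\p_\gamma\p_{\bar\delta}\,g_{\abb}=-R_{\gamma\bar\delta\abb}
\qquad\text{at the origin.}
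\end{equation}

\begin{defn}[\cite{LW,TY}]
We write $BK_M\ge K$ if, for all $(1,0)$-vectors $X$ and $W$ at any point,
\[
R(X,\bar X,W,\bar W)\ge K\left(\|X\|^2\|W\|^2+|\la X,\bar W\ra|^2\right).
\]
\end{defn}

Let $S$ be a closed complex submanifold of dimension $p$, where $0\le p<n$. Let $r=d(S,\cdot)$, and let $\Omega$ be the complement of the union of $S$ and its cut locus. We use only the following standard properties of $r$. The function $r^2$ is smooth near $S$. On the open set $\Omega$, $r$ is smooth and $\|\nabla r\|=1$. Each $x\in\Omega$ is the endpoint of a geodesic $\sigma:[0,\ell]\to M$ which leaves $S$ orthogonally and satisfies $\sigma(t)\in\Omega$, $r(\sigma(t))=t$ and $\sigma'(t)=\nabla r$ for $0<t\le\ell$.

Write $\sigma'=T+\bar T$ with $T$ of type $(1,0)$. Then $\|T\|^2=\frac12$, and $Xr=\la X,\bar T\ra$ for $(1,0)$-vectors $X$ at $\sigma(t)$, $t>0$. For a vector field $V$ along $\sigma$, let $V'$ be its covariant derivative.

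\begin{lem}\label{evolution}
Let $V$ be a smooth $(1,0)$-vector field along $\sigma$. At each $t\in(0,\ell]$ with $V(t)\ne0$,
\begin{equation}\label{key}
\frac{d}{dt}\,r_{V\bar V}\le\|V'\|^2-|\la V',\bar T\ra|^2-R(V,\bar V,T,\bar T).
\end{equation}
\end{lem}

\begin{proof}
Take holomorphic normal coordinates $z$ at $\sigma(t)$, and regard the values of $T$, $V$, $V'$ at $t$ as constant vectors in $\C^n$. Choose a complex matrix $A$ with $AV=V'$, and set
\[
Z=T+Az,\qquad Y=Z+\bar Z.
\]
By the Cauchy--Schwarz inequality, $Yr\le\|Y\|$. Equality holds at the origin, where $Y=\nabla r$. The second derivative test therefore gives
\begin{equation}\label{test}
(Yr)_{V\bar V}\le\|Y\|_{V\bar V}\qquad\text{at the origin.}
\end{equation}
We compute the two sides. Since $Yr=Z^\gamma r_\gamma+\overline{Z^\gamma}\,r_{\bar\gamma}$ and $Z$ is holomorphic,
\[
(Yr)_{V\bar V}=r_{TV\bar V}+r_{\bar TV\bar V}+r_{V'\bar V}+r_{V\bar V'}.
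\]
By the chain rule this is the left side of \eqref{key}, because the Christoffel symbols vanish at the origin. Next, by \eqref{normal}, the function $N=\|Y\|^2=2g_{\abb}Z^\alpha\overline{Z^\beta}$ satisfies
\[
N=1,\qquad N_V=2\la V',\bar T\ra,\qquad
N_{V\bar V}=2\|V'\|^2-2R(V,\bar V,T,\bar T)
\]
at the origin. Hence $\|Y\|_{V\bar V}=\frac12N_{V\bar V}-\frac14|N_V|^2$ is the right side of \eqref{key}.
\end{proof}

\begin{lem}\label{initial}
Let $V$ be a smooth $(1,0)$-vector field along $\sigma$ with $V(0)\in T^{1,0}S$. Then $r_{V\bar V}\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Take holomorphic coordinates $(z^i,w^a)$ at $\sigma(0)$ with $S=\{w=0\}$. The smooth function $u=r^2$ vanishes on $S$ together with its differential, and differentiation in $z$ or $\bar z$ preserves this property. So $u_{i\bar j}=O(|w|^2)$ and $u_{i\bar a}=O(|w|)$. Along $\sigma$ we have $w=O(t)$ and $V^a=O(t)$, whence $u_{V\bar V}=O(t^2)$. Also $Vr=\la V,\bar T\ra=O(t)$. Thus $2t\,r_{V\bar V}=u_{V\bar V}-2|Vr|^2=O(t^2)$.
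\end{proof}

Along $\sigma$ there is a parallel orthogonal splitting $T^{1,0}M=E_1\oplus E_2\oplus E_3$, in which $E_1=\C T$ and $E_3$ is the parallel transport of $T^{1,0}_{\sigma(0)}S$. We write $X=X_1+X_2+X_3$ accordingly. The transported metric of $S$ is $g^S(X,\bar X)=\|X_3\|^2$; it is zero if $S$ is a point. Let $\sn_\kappa$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and put
\[
\phi_1=\sn_{2K},\qquad \phi_2=\sn_{K/2},\qquad \phi_3=\sn_{K/2}'.
\]

\begin{thm}[Tam--Yu]\label{main}
Let $(M^n,g)$ be a complete K\"ahler manifold with $BK_M\ge K$, and let $S$ be a closed complex submanifold. Then on $\Omega$,
\begin{equation}\label{comparison}
r_{\abb}\le F_K(r)\left(g_{\abb}-g^S_{\abb}\right)+G_K(r)\,r_\alpha r_{\bar\beta}+H_K(r)\,g^S_{\abb},
\end{equation}
where
\[
F_K=\frac{\phi_2'}{\phi_2},\qquad
G_K=\frac{\phi_1'}{\phi_1}-2\frac{\phi_2'}{\phi_2},\qquad
H_K=\frac{\phi_3'}{\phi_3}.
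\]
If $K>0$, then $r<\pi/\sqrt{2K}$ on $\Omega$, so the coefficients are finite.
\end{thm}

\begin{proof}
Let $X\ne0$ be a $(1,0)$-vector at $x=\sigma(\ell)$. Since $|Xr|^2=\frac12\|X_1\|^2$, we must show that
\begin{equation}\label{goal}
r_{X\bar X}\le\frac12\,\frac{\phi_1'(\ell)}{\phi_1(\ell)}\|X_1\|^2
+\frac{\phi_2'(\ell)}{\phi_2(\ell)}\|X_2\|^2
+\frac{\phi_3'(\ell)}{\phi_3(\ell)}\|X_3\|^2.
\end{equation}
If $K>0$, assume for the moment that $\ell<\pi/\sqrt{2K}$. Then in all cases the $\phi_i$ are positive on $(0,\ell]$. Extend the $X_i$ by parallel transport and set
\[
V=V_1+V_2+V_3,\qquad V_i(t)=\frac{\phi_i(t)}{\phi_i(\ell)}X_i.
\]
Then $V(\ell)=X$, $V(0)\in T^{1,0}S$, and $V\neq0$ on $(0,\ell]$. Moreover $V_1''=-2KV_1$, and $V_i''=-\frac K2V_i$ for $i=2,3$. By Lemma \ref{evolution} and the curvature assumption,
\begin{equation}\label{integrate}
\begin{split}
\frac{d}{dt}\,r_{V\bar V}
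&\le\|V'\|^2-\frac12\|V_1'\|^2-\frac K2\left(\|V\|^2+\|V_1\|^2\right)\\
&=\frac{d}{dt}\left(\frac12\la V_1',\bar V_1\ra+\la V_2',\bar V_2\ra+\la V_3',\bar V_3\ra\right).
\end{split}
\end{equation}
The last bracket vanishes at $t=0$, because $\phi_i(0)\phi_i'(0)=0$. At $t=\ell$ it is the right side of \eqref{goal}. Integrating over $(0,\ell]$ and using Lemma \ref{initial}, we obtain \eqref{goal}.

Finally, suppose that $K>0$ and $\ell\ge t_0=\pi/\sqrt{2K}$. Applying \eqref{goal} to $T$ at $\sigma(t)$, we find that $r_{T\bar T}\to-\infty$ as $t\uparrow t_0$. This is impossible, since $r$ is smooth at $\sigma(t_0)$.
\end{proof}

\begin{rem}\label{sign}
With $k=\sqrt{|K|/2}$, the coefficients are
\[
\begin{array}{c|ccc}
 & F_K & G_K & H_K\\ \hline
K>0 & k\cot kr & 2k(\cot 2kr-\cot kr) & -k\tan kr\\
K=0 & 1/r & -1/r & 0\\
K<0 & k\coth kr & 2k(\coth 2kr-\coth kr) & k\tanh kr
\end{array}
\]
These are the functions of \cite{TY}, except that the arXiv version has $H_K=-k\tanh kr$ for $K<0$. That sign is a misprint. Indeed, let $S$ be a flat complex torus, embedded as $S\times\{0\}$ in $M=S\times\C$. Then $BK_M\ge K$ for every $K<0$, while $r_{X\bar X}=0$ for $X\in E_3$.
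\end{rem}

\section{Equality in the Hessian comparison}

The equality case follows from the fact that the defect in the Cauchy--Schwarz inequality is a square.

\begin{thm}[Tam--Yu]\label{equality}
Let $M$ and $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[(i)] If \eqref{comparison} is an equality at all points of $\Omega$ near $S$, then $S$ is totally geodesic.
\item[(ii)] Let $S=\{x_0\}$, and let $a>0$ be at most the injectivity radius at $x_0$. If \eqref{comparison} is an equality on $B_{x_0}(a)\setminus\{x_0\}$, then $B_{x_0}(a)$ is holomorphically isometric to a ball of radius $a$ in the simply connected space form of holomorphic sectional curvature $2K$.
\end{enumerate}
\end{thm}

\begin{proof}
In the proof of Lemma \ref{evolution} we have
\[
\|Y\|-Yr=\tfrac12\|Y\|\,\|W\|^2,\qquad W=\frac{Y}{\|Y\|}-\nabla r.
\]
At the origin $W=0$ and $\nabla_VY=V'$. So the two sides of \eqref{key} differ by
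\begin{equation}\label{defect}
\|\nabla_VW\|^2=\left\|V'-\la V',\sigma'\ra\sigma'-\nabla_V\nabla r\right\|^2.
\end{equation}

Suppose that \eqref{comparison} is an equality at $\sigma(\ell)$. Then \eqref{integrate} is an equality on $(0,\ell]$ for every $X\ne0$, so \eqref{defect} vanishes for all the fields $V$ used there. These fields span $T^{1,0}M$ at each $t>0$. They satisfy $V'=\Lambda V$, where $\Lambda$ is the real symmetric operator equal to $\phi_i'/\phi_i$ on $E_i\oplus\bar E_i$. Adding complex conjugates, and noting that $\sigma'$ is an eigenvector of $\Lambda$, we get
\[
\nabla_\xi\nabla r=\Lambda\xi\qquad\text{for all real }\xi\perp\sigma'(t),\quad 0<t\le\ell.
\]

Let $\nu(s)$ be a curve in the unit normal bundle of $S$ with $\nu(0)=\sigma'(0)$, and let $\xi(t)=\p_s|_{s=0}\exp(t\nu(s))$. For small $s$ and $0<t\le\ell$, the geodesic $\exp(t\nu(s))$ has $r=t$ and velocity $\nabla r$. Hence $\xi\perp\sigma'$ and $\xi'=\nabla_\xi\nabla r=\Lambda\xi$. It follows that
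\begin{equation}\label{fields}
\xi=\phi_1\xi_1+\phi_2\xi_2+\phi_3\xi_3\qquad\text{on }[0,\ell],
\end{equation}
where $\xi_i$ is a parallel section of $E_i\oplus\bar E_i$.

(i) Formula \eqref{fields} applies in every normal direction, with $\ell$ small. It shows that the covariant derivative of $\nu$ at $s=0$, namely $\xi'(0)=\xi_1+\xi_2$, is normal to $S$. So all shape operators of $S$ vanish.

(ii) Here $E_3=0$. Let $\nu\in T_{x_0}M$ be a unit vector and $0<t<a$. By \eqref{fields}, the differential of $\exp_{x_0}$ at $t\nu$ is $P\circ L$, where $P$ is parallel transport along the geodesic and $L$ is the linear map which fixes $\nu$, multiplies $J\nu$ by $\phi_1(t)/t$, and multiplies $\{\nu,J\nu\}^\perp$ by $\phi_2(t)/t$. The same formula holds at a point $o$ of the space form, where the radial curvature operator is $2K$ on $J\nu$ and $K/2$ on $\{\nu,J\nu\}^\perp$. The injectivity radius at $o$ is infinite if $K\le0$. If $K>0$ it is $\pi/\sqrt{2K}$, which is at least $a$ by Theorem \ref{main}. Since $P$ preserves $g$ and $J$, any complex linear isometry $I$ from $T_{x_0}M$ to the tangent space at $o$ gives a holomorphic isometry $\exp_o\circ I\circ\exp_{x_0}^{-1}$ between the two balls.
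\end{proof}

\begin{rem}\label{radius}
The arXiv version of \cite{TY} states (ii) without the bound by the injectivity radius, assuming equality on $B_{x_0}(a)\cap\Omega$. The bound cannot be dropped. On a flat complex torus, with $K=0$, equality holds on all of $\Omega$, but a ball of large radius is the whole torus.
\end{rem}

\end{document}
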